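\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GQ}{\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})}
\newcommand{\coh}{\textup{coh}\mbox{-}\mathbb{X}}
\newcommand{\svect}{\underline{\textup{vect}}\mbox{-}\mathbb{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
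\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigid bundles, knots and number fields]
{On rigid objects in stable categories of vector bundles, knots and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any one weighted projective line with three sufficiently large weights, every number field is the field of moduli of an indecomposable rigid object in the stable category of vector bundles. Thus the absolute Galois group acts faithfully on the rigid graded matrix factorizations of a single triangle singularity. If one weight is allowed to grow, the objects can be chosen exceptional. They are constructed from knots. For weight type $(2,p,q)$, in contrast, every rigid object is defined over $\QQ$ and is determined by the dimensions of the stable morphism spaces from extension bundles.
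\end{abstract}

\maketitle

\section{Introduction}

Let $\XX$ be the weighted projective line of weight type $(p_1,p_2,p_3)$, $p_i\geq 2$, in the sense of Geigle and Lenzing \cite{GL}. Factoring out the line bundles from its category of vector bundles gives a triangulated category $\svect$. This is also the category of graded matrix factorizations of the triangle singularity
$$f=x_1^{p_1}+x_2^{p_2}+x_3^{p_3}.$$
Kussin, Lenzing and Meltzer \cite{KLM} identified it with the derived category of a product of three chains. For weight type $(2,3,p)$ they related it in \cite{KLM2} to the invariant subspaces of nilpotent operators studied by Ringel and Schmidmeier \cite{RS}.

An object $E$ of $\svect$ is \emph{rigid} if $\sHom(E,E[1])=0$. We call it \emph{$m$-exceptional} if $\sEnd(E)$ is the ground field and $\sHom(E,E[n])=0$ for $0<|n|\leq m$, and \emph{exceptional} if this holds for all $m$. The basic exceptional objects are the indecomposable bundles of rank two, known as \emph{extension bundles} \cite[Theorem B]{KLM}. Dong and Ruan \cite{DR} counted their orbits under the Picard group, and proved Lenzing's conjecture that an extension bundle is determined by its projective cover. For the domestic weight types, K\k{e}dzierski, Lenzing and Meltzer \cite{KeLM} computed the projective covers in all ranks. From these they obtained matrix factorizations whose entries are monomials with coefficients $0,\pm1$.

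These results follow a familiar pattern. An exceptional object of $\coh$ is determined by its class in the Grothendieck group \cite{Mel}, and an exceptional representation of a quiver is given by matrices with entries $0$ and $1$ \cite{Rin}, however wild the category may be. This suggests the following question.

\begin{ques}
Are the rigid objects of $\svect$, or at least the exceptional ones, determined in every rank by discrete invariants such as projective covers? Are they given by matrix factorizations with rational coefficients?
\end{ques}

We work over $\kk=\overline{\QQ}$. When a weight is two, the answer is positive.

\begin{mainthm}[Theorem \ref{small}]\label{A}
If $\frac1{p_1}+\frac1{p_2}>\frac12$, then every rigid object of $\svect$ is defined over $\QQ$. If $p_1=2$, then two rigid objects $E,E'$ are isomorphic if and only if $\dim\sHom(F,E)=\dim\sHom(F,E')$ for all extension bundles $F$.
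\end{mainthm}

In general the answer is negative. Since $f$ has rational coefficients, $\GQ$ acts on the isomorphism classes of objects of $\svect$. Galois conjugate bundles have the same class in the Grothendieck group, the same projective cover and the same injective hull. The \emph{field of moduli} of $E$ is the fixed field of the stabilizer of $E$. It is contained in every field over which $E$ can be defined.

\begin{mainthm}[Theorem \ref{exceptional}]\label{B}
There is an integer $N_0$ with the following property. Let $p_1,p_2\geq N_0$ and let $K\subset\overline{\QQ}$ be a number field. Then, for all sufficiently large $p_3$, the category $\svect$ contains an exceptional object with field of moduli $K$.
\end{mainthm}

Our main result is that for rigid objects the weights do not have to depend on $K$.

\begin{mainthm}[Theorem \ref{fixed} and Corollary \ref{faithful}]\label{C}
For each $m\geq1$ there is an integer $N_m$ with the following property. If $p_1,p_2,p_3\geq N_m$, then every number field is the field of moduli of an $m$-exceptional object of $\svect$. In particular, $\GQ$ acts faithfully on the isomorphism classes of indecomposable rigid objects of this one category.
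\end{mainthm}

So a classification of the rigid objects for one such weight type has to involve all number fields. The model for Theorem \ref{C} is the faithful Galois action on coverings of the line with three branch points, which follows from Belyi's theorem \cite{Bel}. Easton and Vakil \cite{EV} proved an analogue for the components of the moduli of surfaces.

The closest earlier results that we know are universality theorems, due to Payne \cite{Pay} for toric vector bundles, to Schmiermann \cite{Sch} for multigraded modules in at least four variables, and to Kapovich and Millson \cite{KM} for representations of $3$-manifold groups. There the ambient variety, support or manifold grows with the scheme to be realized, and higher self-extensions are not required to vanish. Theorem \ref{B} needs all self-extensions to vanish, with only three variables available, and Theorem \ref{C} needs a fixed category with a tilting object.

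The proof has three steps. First we attach to an infinitesimally rigid parabolic representation of a knot group an exceptional module over the poset of cells of a box containing the knot. For instance, every hyperbolic knot gives an exceptional object whose field of moduli is its trace field. Secondly we obtain all number fields from knots which fit into boxes of a fixed cross-section. Finally we wind a box of any length around the grading group of $f$, in such a way that the overlaps only create self-extensions in degrees far from zero.

We do not determine the smallest values of the constants $N_m$, so the weight types between those of Theorem \ref{A} and those of Theorems \ref{B} and \ref{C} remain undecided. We also do not know whether the objects of Theorem \ref{C} can be chosen exceptional.

Section \ref{sec2} compares modules over posets with vector bundles and contains the proof of Theorem \ref{A}. The three steps above are carried out in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

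\section{Modules over posets and rigid objects for small weights}\label{sec2}

Let $\LL$ be the abelian group generated by $\vec x_1,\vec x_2,\vec x_3$ with the relations $p_1\vec x_1=p_2\vec x_2=p_3\vec x_3=:\vec c$. The algebra $S=\kk[x_1,x_2,x_3]/(f)$ is $\LL$-graded. As in \cite{KLM}, we identify $\svect$ with the stable category of $\LL$-graded Cohen--Macaulay $S$-modules, and with the quotient of the bounded derived category of finitely generated $\LL$-graded $S$-modules by the perfect complexes; see \cite{GL,Buc}.

Let $\sigma\in\GQ$. For a module, complex or representation $X$ we obtain $X^\sigma$ by extension of scalars along $\sigma$, that is, by applying $\sigma$ to all matrix coefficients. A functor $\Phi$ is called \emph{equivariant} if $\Phi(X^\sigma)\cong\Phi(X)^\sigma$ for all $X$ and $\sigma$.

\subsection{From posets to vector bundles}
A \emph{module} over a finite poset $P$ is a covariant functor from $P$ to finite-dimensional vector spaces. We write $\D(P)$ for the bounded derived category of these modules, and $[b]$ for the chain $0<1<\dots<b-1$. For a convex subset $C\subset P$, let $\kk_C$ be the constant module on $C$, extended by zero. The simple module at $u\in P$ is $\kk_u$.

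Extension by zero is exact. It is left adjoint to restriction for an upper set, and right adjoint to restriction for a lower set. Hence extension by zero from a convex subset preserves all $\Ext$ groups. Moreover, for an upper set $U$ and a lower set $Y$ we get
\begin{equation}\label{upperlower}
\Ext^n(\kk_U,\kk_Y)\cong H^n(U\cap Y,\kk),
\end{equation}
the cohomology of the order complex of $U\cap Y$.

Give $\ZZ^3$ the product order. For $I\subset\{1,2,3\}$ let $e_I\in\ZZ^3$ be its indicator vector, and for $u\in\ZZ^3$ put $\vec u=\sum u_i\vec x_i$. Let $J\geq2$. We call a finite convex subset $P\subset\ZZ^3$ \emph{$J$-sparse} if an equality
\begin{equation}\label{sparse}
v-u-e_I=(p_1a_1,p_2a_2,p_3a_3),\qquad u,v\in P,\quad a\in\ZZ^3,
\end{equation}
implies $a=0$ or $|a_1+a_2+a_3|\geq J$. A module over such a $P$ is a $\ZZ^3$-graded $\kk[x_1,x_2,x_3]$-module on which each $x_i^{p_i}$ acts as zero. Via $u\mapsto\vec u$ it is an $\LL$-graded $S$-module. We obtain an equivariant triangle functor
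$$\Phi_P:\D(P)\longrightarrow\svect.$$

\begin{prop}\label{comparison}
Let $P$ be $J$-sparse, and let $X,Y\in\D(P)$ have cohomology only in degrees between $-w$ and $w$. Then the map
$$\Hom(X,Y[n])\longrightarrow\sHom(\Phi_PX,\Phi_PY[n])$$
is bijective for $|n|\leq 2J-2w-5$.
\end{prop}

\begin{proof}
We first treat simple modules. Let $T$ be the complex of free $S$-modules with basis $\zeta_It^j$, where $\zeta_I$ runs over the monomials of an exterior algebra on $\zeta_1,\zeta_2,\zeta_3$, and $j\in\ZZ$. The element $\zeta_It^j$ has homological degree $|I|+2j$ and internal degree $\vec e_I+j\vec c$. The differential is
$$\sum_i x_i\frac{\partial}{\partial\zeta_i}+t^{-1}\sum_i x_i^{p_i-1}\zeta_i.$$
The quotient of $T$ by the subcomplex where $j<0$ is Tate's minimal resolution of the $S$-module $\kk$ \cite{Tat}. So $T$ is exact in large degrees, and by periodicity it is a complete resolution of $\kk$. Its differential has entries in the maximal ideal. By \cite{Buc}, the space $\sHom(\Phi_P\kk_u,\Phi_P\kk_v[n])$ therefore has a basis indexed by the pairs $(I,j)$ with
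$$|I|+2j=n,\qquad \vec v-\vec u=\vec e_I+j\vec c,$$
and the natural map from $\Ext^n_S(\kk_u,\kk_v)$ to this space is injective.

The second equation says that \eqref{sparse} holds with $a_1+a_2+a_3=j$. If $|n|\leq2J-4$, then $|j|<J$, hence $a=0$. In this range the space is thus one-dimensional if $v-u=e_I$ with $|I|=n$, and zero otherwise.

Since $P$ is convex, $\Ext^n_P(\kk_u,\kk_v)$ can be computed among $\ZZ^3$-graded modules over the polynomial ring. The Koszul complex gives the same dimension as above. The map $\Ext^n_P(\kk_u,\kk_v)\to\Ext^n_S(\kk_u,\kk_v)$ is injective, because its composite with restriction to the polynomial ring is the inclusion of a graded component. Hence, for simple modules, the map of the proposition is bijective when $|n|\leq 2J-4$.

Let $(*_n)$ be the property of a pair $(X,Y)$ that the map is surjective in degree $n$ and injective in degree $n+1$. By the four lemmas, $(*_n)$ is preserved under extensions in each variable. Now $X$ and $Y$ are iterated extensions of objects $\kk_u[i]$ with $|i|\leq w$. So $(*_n)$ holds for $-2J+2w+4\leq n\leq 2J-2w-5$. Together, $(*_{n-1})$ and $(*_n)$ give bijectivity in degree $n$.
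\end{proof}

The equivalence in the next corollary is known \cite{FU,KLM}. We include a proof because we need it to be equivariant.

\begin{cor}\label{cuboid}
For $P=[p_1-1]\times[p_2-1]\times[p_3-1]$ the functor $\Phi_P$ is an equivalence. Consequently, if $\XX'$ has weights $p_i'\leq p_i$, there is an equivariant fully faithful triangle functor $\svect'\to\svect$.
\end{cor}

\begin{proof}
The $i$-th coordinate of the left side of \eqref{sparse} has absolute value less than $p_i$. So $P$ is $J$-sparse for all $J$, and $\Phi_P$ is fully faithful.

The $S$-module $\kk[x_i]/(x_i^{p_i})$ is the quotient of $S$ by a regular sequence, so it vanishes in $\svect$. Hence if the image of $\Phi_P$ contains $p_i-1$ consecutive twists of $\kk$ in the direction $\vec x_i$, it contains all twists in that direction. It follows that the image contains $\kk(\vec x)$ for all $\vec x\in\LL$. A non-free Cohen--Macaulay module has a stably non-zero map to some $\kk(\vec x)$, so the left orthogonal of the image is zero. The image is admissible, being generated by an exceptional sequence. Thus $\Phi_P$ is dense.

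For the last assertion, extend modules by zero from the smaller cuboid.
\end{proof}

Let $\Cc_n$ be the poset of cells of the interval $[0,n]$, subdivided at the integers. It is a zigzag with $2n+1$ elements, whose minimal elements are the vertices. Reflection functors give an equivalence $\D(\Cc_n)\simeq\D([2n+1])$, see \cite{Hap}. It is induced by a two-sided tilting complex defined over $\QQ$, and such complexes can be tensored \cite{Ric}. This gives the following lemma.

\begin{lem}\label{orientation}
For each $a\geq1$ there is an integer $w$ such that, for every finite poset $Q$, there is an equivariant equivalence
$$\D(\Cc_a\times\Cc_a\times Q)\simeq\D([2a+1]\times[2a+1]\times Q)$$
which sends modules to complexes with cohomology in degrees between $-w$ and $w$. If $p_1,p_2\geq2a+2$ and $p_3\geq2n+2$, there is an equivariant fully faithful triangle functor $\D(\Cc_a\times\Cc_a\times\Cc_n)\to\svect$. \qed
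\end{lem}

\subsection{Rigid objects for small weights}
The proof of the next theorem applies the usual open orbit argument for rigid modules to the slices of the cuboid.

\begin{thm}\label{small}
\begin{itemize}
\item[(1)] If $\frac1{p_1}+\frac1{p_2}>\frac12$, then every rigid object of $\svect$ is defined over $\QQ$.
\item[(2)] If $p_1=2$, then a rigid object $E$ is determined by the numbers $\dim\sHom(F,E)$, where $F$ runs over the extension bundles.
\end{itemize}
\end{thm}

\begin{proof}
Put $P_0=[p_1-1]\times[p_2-1]$. By Corollary \ref{cuboid} we may work in $\D(P_0\times[p_3-1])$. An object $X$ has slices $X_j\in\D(P_0)$ and morphisms $h^X_j:X_j\to X_{j+1}$. The standard resolution for the quiver $[p_3-1]$ yields an exact sequence
\begin{equation}\label{slices}
\Hom(X,Y)\to\bigoplus_j\Hom(X_j,Y_j)\xrightarrow{\ d\ }\bigoplus_j\Hom(X_j,Y_{j+1})\to\Hom(X,Y[1]),
\end{equation}
where $d(g)=(g_{j+1}h_j^X-h_j^Yg_j)_j$.

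Let $X$ be rigid. The group $\prod_j\operatorname{Aut}(X_j)$ acts on the vector space $R=\bigoplus_j\Hom(X_j,X_{j+1})$. The differential of the orbit map of $h^X$ is the map $d$ for $Y=X$, which is surjective. So the orbit of $h^X$ is open and dense in $R$. Suppose that $Y$ has the same slices as $X$ and that $h^Y$ lies in this orbit. Then \eqref{slices} gives a morphism $X\to Y$ which is invertible on each slice, so $X\cong Y$. In particular, a rigid object is determined by its slices.

(1) The incidence algebra of $P_0$ is derived equivalent over $\QQ$ to a path algebra of type $\mathbb A$, $\mathbb D_4$, $\mathbb E_6$ or $\mathbb E_8$; see \cite{Lad}. Hence each $X_j$ is represented by a bounded complex of projectives defined over $\QQ$. This gives a $\QQ$-form of $R$, whose points are Zariski dense. Choose one of them in the open orbit and represent it by chain maps over $\QQ$. The resulting object is defined over $\QQ$ and isomorphic to $X$.

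(2) Now $P_0$ is a chain. For an interval $I\subset P_0$ and $j\in[p_3-1]$, let $G$ be the constant module on $I\times\{j,\dots,p_3-2\}$. By adjunction,
$$\Hom(G,X[n])\cong\Hom(\kk_I,X_j[n]).$$
The corresponding $S$-module is a twist of some $S/(x_1,x_2^a,x_3^b)$. Its second syzygy, the kernel of a map from a free module of rank three to one of rank one, is a bundle of rank two. It is non-zero in $\svect$, hence indecomposable, hence an extension bundle. Extension bundles are closed under $[\pm1]$ by \cite[Corollaries 4.8 and B.2]{KLM}. So the given numbers determine $\dim\Hom(\kk_I,X_j[n])$ for all $I,j,n$.

The projective modules $\kk_I$ give the dimensions of all the spaces $H^n(X_j)(a)$, $a\in P_0$. For $a<b$ let $r_n$ be the rank of $H^n(X_j)(a)\to H^n(X_j)(b)$. For $I=\{a,\dots,b-1\}$ we have
$$\dim\Hom(\kk_I,X_j[n])=\dim H^n(X_j)(a)+\dim H^{n-1}(X_j)(b)-r_n-r_{n-1}.$$
Since $r_n=0$ for $n\ll0$, all the ranks are determined. They determine the modules $H^n(X_j)$, and these determine $X_j$ because the module category of a chain is hereditary.
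\end{proof}

\section{Exceptional objects attached to knots}\label{sec3}

\subsection{Parabolic representations and tubes}
Put $\g=\mathfrak{sl}_2(\kk)$, let $\kk[\eps]$ be the dual numbers, and write
$$e_+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad e_-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
Let $G$ be a group, $\mu\in G$, and $\rho:G\to\SL_2(\kk)$ a representation. Then $G$ acts on $\g$ by conjugation, and we set
$$H^1_\mu(G,\g)=\ker\big(H^1(G,\g)\to H^1(\langle\mu\rangle,\g)\big).$$
This space vanishes if and only if every lift $\rho':G\to\SL_2(\kk[\eps])$ of $\rho$ with $\rho'(\mu)$ conjugate to $\rho(\mu)$ is conjugate to $\rho$ by a matrix congruent to $1$ modulo $\eps$.

Now let $G$ be the group of a knot $\kappa\subset S^3$ and $\mu$ a meridian. We call $\rho$ \emph{rigid parabolic} if $\rho$ is irreducible, $\rho(\mu)$ is conjugate to $e_+(1)$, and $H^1_\mu(G,\g)=0$. The \emph{trace field} of $\rho$ is generated by the numbers $\tr\rho(g)$, $g\in G$. An irreducible representation is determined by its character, so $\rho^\sigma\cong\rho$ if and only if $\sigma$ fixes the trace field pointwise.

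Divide the box $B=[0,a]\times[0,a]\times[0,n]$ into unit cubes. Its cells are taken to be relatively open, and $\xi\leq\eta$ means $\xi\subset\overline\eta$. The poset of cells is $\Cc_a\times\Cc_a\times\Cc_n$. On a locally closed union of cells, a module whose structure maps are all invertible is the same as a local system.

For suitable $a$ and $n$, the knot $\kappa$ is obtained by closing up, outside $B$, an arc from the bottom of $B$ to its top. We choose the arc in a cubic lattice of mesh $3$ through centres of unit cubes, so that it is vertical in its first three and last three cubes, and only its first and last cubes touch $\partial B$, in the interior of the bottom and of the top. The union $T$ of the closed cubes along the arc is called a \emph{tube} for $\kappa$. The closure $M$ of $B\setminus T$ is homeomorphic to the exterior of $\kappa$.

Let $C_0$ be the first open cube of the tube, $D_0\subset\partial B$ its open bottom square, and $D$ its open top square. Let $A\subset\partial M$ be the open annulus formed by the four vertical squares and four vertical edges of $C_0$. Let $T'$ be the union of the other closed cubes of the tube. Put
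$$W=\operatorname{int}M\cup A,\qquad Z=(\partial M\setminus A)\cup T'.$$
Then
$$B=Z\sqcup W\sqcup C_0\sqcup D_0.$$
The subcomplex $Z$ is the union of the disc $\partial B\setminus D_0$ and the ball $T'$, which meet in a square. So $Z$ is contractible. Both $A$ and $\partial M\setminus A$ are annuli whose cores are meridians.

\subsection{The module of a parabolic representation}
Let $\rho$ be rigid parabolic and let $V$ be the corresponding local system on $M$. Up to scalars, $V$ has a unique non-zero flat section $s$ over $\partial M\setminus A$ and a unique non-zero flat linear form $q$ over $\overline A$. As the meridian acts by a Jordan block, $q(s)=0$ on both boundary circles of $A$. Define
$$F_\rho(\xi)=\begin{cases}\kk&\xi\subset Z,\\ V(\xi)&\xi\subset W,\\ \kk&\xi=C_0,\\0&\xi=D_0.\end{cases}$$
For $\xi<\eta$, the structure map $F_\rho(\xi\to\eta)$ is
\begin{itemize}
\item the identity if $\xi,\eta\subset Z$, and parallel transport if $\xi,\eta\subset W$;
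\item the map $1\mapsto s$ if $\xi\subset Z$ and $\eta\subset W$, in which case $\xi\subset\partial M\setminus A$;
\item the form $q$ if $\xi\subset W$ and $\eta=C_0$, in which case $\xi\subset A$;
\item zero in all other cases.
\end{itemize}
These maps define a module, because $s$ and $q$ are flat and $q(s)=0$. Its isomorphism class does not depend on the scaling of $s$ and $q$. Constructible sheaves attached to representations of knot groups are well known in microlocal geometry; see \cite{Gao}. The particular values on $\partial B$ and at the end of the tube are chosen to make the following theorem true.

\begin{thm}\label{knotmodule}
The module $F_\rho$ is exceptional in $\D(\Cc_a\times\Cc_a\times\Cc_n)$, and its field of moduli is the trace field of $\rho$.
\end{thm}

\begin{proof}
We have $F_\rho^\sigma\cong F_{\rho^\sigma}$, and $\rho$ is recovered by restricting $F_\rho$ to $\operatorname{int}M$. This proves the second assertion.

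Write $F=F_\rho$. The tensor product of the standard resolutions of the three zigzag quivers shows that $\Ext^*(F,F)$ is the cohomology of a complex with terms
\begin{equation}\label{complex}
\bigoplus_{\xi\leq\eta,\ \dim\eta-\dim\xi=i}\Hom(F(\xi),F(\eta)),\qquad 0\leq i\leq3.
\end{equation}
An endomorphism of $F$ is a scalar on $W$ by Schur's lemma. It is the same scalar on $Z$ and on $C_0$, since $s\neq0$ and $q\neq0$. Thus $\End(F)=\kk$.

\smallskip
\emph{Step 1: $\Ext^1(F,F)=0$.} A self-extension of $F$ is a functor $F'$ to free $\kk[\eps]$-modules together with an identification $F'/\eps F'=F$. Since $Z$ is simply connected, we may take $F'$ to be constant on $Z$. On $W$ it is a local system, which extends to a local system $V'$ on $M$.

For $\xi\subset\partial M\setminus A$, the cells of $W$ above $\xi$ form a connected set. Hence the structure maps from $Z$ to $W$ define a flat section $s'$ of $V'$ over $\partial M\setminus A$. The structure maps from $A$ to $C_0$ define a flat linear form $q'$ over $\overline A$. For $\xi\subset\partial D_0$, the map $F'(\xi\to C_0)$ factors through $F'(D_0)=0$. So $q'(s')=0$ on the meridian $\partial D_0$.

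At a point of $\partial D_0$ choose $t'$ with $q'(t')=1$. The meridian preserves $s'$ and $q'$. In the basis $s',t'$ it therefore acts by some $e_+(b)$, and $b$ is a unit because $\rho(\mu)\neq1$. Thus its monodromy is conjugate to $\rho(\mu)$. The monodromy of $V'$ lies in $\SL_2(\kk[\eps])$, since the conjugates of $\mu$ generate $G$. As $H^1_\mu(G,\g)=0$, we may take $V'=V\otimes\kk[\eps]$.

Now $s'$ and $q'$ are multiples of $s$ and $q$ by elements of $1+\eps\kk$. After rescaling $F'$ on $Z$ and on $C_0$ we have $s'=s$ and $q'=q$. It remains to consider the maps from $Z$ to $C_0$. For a cell in $\partial D_0\cup\partial D$, the map factors through a cell of $A$ and equals $q(s)=0$. The map from $D$ vanishes as well, since the maps from the edges of $D$ to $D$ are invertible. Hence the extension splits.

\smallskip
\emph{Step 2: $\Ext^3(F,F)=0$.} Dualize the last differential of \eqref{complex}. An element of the dual of $\Ext^3(F,F)$ is then a family of linear maps $\psi_{C,v}:F(C)\to F(v)$, indexed by the cubes $C$ and their vertices $v$, such that
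\begin{align}
\sum_{C>\xi}\psi_{C,v}\circ F(\xi\to C)&=0&&\text{for each square $\xi$ and each vertex $v<\xi$,}\label{squares}\\
\sum_{v<\eta}F(v\to\eta)\circ\psi_{C,v}&=0&&\text{for each cube $C$ and each edge $\eta<C$.}\label{edges}
\end{align}
Colour the vertices, and likewise the cubes, with signs in chessboard fashion.

For a cube $C\subset M$, all spaces $F(\xi)$ with $\xi\leq C$ embed in $V(C)$. By \eqref{edges}, the endomorphism
$$\psi_C=\operatorname{sign}(C)\operatorname{sign}(v)\,\psi_{C,v}$$
of $V(C)$ does not depend on $v$. By \eqref{squares}, the $\psi_C$ agree under parallel transport across the squares in $\operatorname{int}M$. The union of the cubes and squares in $\operatorname{int}M$ is connected, and its fundamental group maps onto $G$. So the $\psi_C$ are all equal to one scalar. This scalar is zero, since $\psi_C$ has rank at most one when $C$ has a vertex in $Z$.

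A cube $C$ of the tube shares a square $\xi$ with a cube of $M$. The map $F(\xi\to C)$ is the identity or $q$, so it is surjective. By \eqref{squares} we get $\psi_{C,v}=0$ for $v<\xi$. All maps from a vertex to an edge are injective, so \eqref{edges} gives $\psi_{C,v}=0$ for all $v<C$.

\smallskip
\emph{Step 3: $\Ext^2(F,F)=0$.} It suffices to show that \eqref{complex} has Euler characteristic one. This Euler characteristic is
\begin{equation}\label{euler}
\sum_{\xi\leq\eta}(-1)^{\dim\xi+\dim\eta}\,d(\xi)\,d(\eta),\qquad d(\xi)=\dim F(\xi).
\end{equation}
For a union of cells let $\chi$ denote the alternating number of its cells. Put $Y=Z\cup W$ and $U=W\cup C_0$, so that $d=1_Y+1_U$. From $\chi(B)=\chi(Z)=1$ and $\chi(A)=0$ we get
$$\chi(Y)=1,\qquad\chi(U)=-1,\qquad\chi(\operatorname{int}M)=0.$$
We split the factor $d(\xi)$ in \eqref{euler} as $1_Y(\xi)+1_U(\xi)$.

If $d(\eta)\neq0$, then $\overline\eta\cap Y$ is a closed cell or the disc $\partial C_0\setminus D_0$, so $\chi(\overline\eta\cap Y)=1$. The contribution of $1_Y$ is therefore
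$$\sum_\eta(-1)^{\dim\eta}d(\eta)=\chi(Y)+\chi(U)=0.$$
A cell $\xi\subset U$ lies in the interior of $B$, so $\sum_{\eta\geq\xi}(-1)^{\dim\eta}=-1$. Hence $\sum_{\eta\geq\xi}(-1)^{\dim\eta}d(\eta)$ equals $-2$ for $\xi\subset\operatorname{int}M$, and it equals $-1$ for $\xi\subset A$ and for $\xi=C_0$. The contribution of $1_U$ is
$$-2\chi(\operatorname{int}M)-\chi(A)-\chi(C_0)=1,$$
as required.
\end{proof}

\begin{exm}
The holonomy of a hyperbolic knot has a lift to $\SL_2(\overline{\QQ})$ with meridian of trace $2$. This lift is rigid parabolic; see \cite{Gar,MP}. By Theorem \ref{knotmodule} and Lemma \ref{orientation}, the trace field of the knot is the field of moduli of an exceptional object of $\svect$ for all large weights. The figure-eight knot gives two exceptional objects, exchanged by complex conjugation, with field of moduli $\QQ(\sqrt{-3})$.
\end{exm}

\section{Narrow knots with prescribed trace field}\label{sec4}

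We call a knot \emph{$\nu$-narrow} if it is obtained by closing up an arc from the bottom to the top of $\mathbb R^2\times[0,1]$ on which the height is a Morse function, and which meets every horizontal plane in at most $\nu$ points.

\begin{lem}\label{narrow}
For each $\nu$ there is an integer $a$ such that every $\nu$-narrow knot has a tube in $[0,a]\times[0,a]\times[0,n]$ for some $n$.
\end{lem}

\begin{proof}
The arc is a vertical composite of tangles with at most $\nu$ endpoints on each side, each having a single crossing, maximum or minimum. There are finitely many such tangles. Realize each of them by lattice paths in a common box, with the endpoints in standard positions. Stack these realizations, add a margin and vertical end pieces, and magnify by the factor $3$.
\end{proof}

The aim of this section is the following proposition. The essential point for Section \ref{sec5} is that $\nu$ does not depend on the field.

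\begin{prop}\label{knots}
There is an integer $\nu$ such that every number field is the trace field of a rigid parabolic representation of the group of a $\nu$-narrow knot.
\end{prop}

\subsection{One knot for all number fields}
We use elementary matrices over a finitely generated ring, as Rapinchuk \cite{Rap} does in order to prescribe character varieties. Let
$$\Lambda=\ZZ[\tfrac12,\,t,\,t^{-1},\,(t+1)^{-1}],$$
and let $\Omega$ be the group of units generated by $2$, $t$ and $t+1$. The squares of the elements of $\Omega$ span $\Lambda$ additively. Indeed, their span is a subring. It contains $\frac12=2\cdot2^{-2}$, hence $t=\frac12((t+1)^2-t^2-1)$, and hence $t^{-1}=t\cdot t^{-2}$ and $(t+1)^{-1}=(t+1)(t+1)^{-2}$.

Let $\Gamma_0\subset\SL_2(\Lambda)$ be generated by all $e_\pm(a)$, $a\in\Lambda$. It contains $h(v)=\operatorname{diag}(v,v^{-1})$ for $v\in\Omega$, and $\omega=e_+(1)e_-(-1)e_+(1)$. We have
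\begin{equation}\label{relations}
h(v)e_+(a)h(v)^{-1}=e_+(v^2a),\qquad \omega e_+(a)\omega^{-1}=e_-(-a).
\end{equation}
So $\Gamma_0$ is generated by $e_+(1),\omega,h(2),h(t),h(t+1)$, and it is the normal closure of $e_+(1)$.

A theorem of Gonz\'alez-Acu\~na and Johnson \cite{GA,Joh} states that a finitely generated group which is the normal closure of one element is the image of a knot group, under a homomorphism sending a meridian to that element. We fix once and for all a knot $\kappa_0$, with group $G_0$ and meridian $\mu$, and a surjection $G_0\to\Gamma_0$ sending $\mu$ to $e_+(1)$.

Let $K=\QQ(\theta)$ be a number field, where $\theta\neq0,-1$. Let $\Lambda_\theta\subset K$ and $\Gamma\subset\SL_2(K)$ be the images of $\Lambda$ and $\Gamma_0$ under $t\mapsto\theta$. We obtain a surjection $\rho_0:G_0\to\Gamma$. Since $\tr(e_+(\theta)e_-(1))=2+\theta$, the traces of $\Gamma$ generate $K$. Since $\Gamma$ contains $\SL_2(\ZZ)$, it acts irreducibly on $\kk^2$ and on $\g$.

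\begin{lem}\label{superrigid}
We have $H^1_{e_+(1)}(\Gamma,\g)=0$.
\end{lem}

\begin{proof}
Let $\rho':\Gamma\to\SL_2(\kk[\eps])$ lift the inclusion, with $x=\rho'(e_+(1))$ conjugate to $e_+(1)$. Then $x$ and its conjugate $y=\rho'(e_-(-1))$ fix lifts of the first and of the second basis vector, respectively. After a change of basis congruent to $1$, we have $x=e_+(1)$ and $y=e_-(-c)$ for some $c\in\kk[\eps]$. The upper right entries in the relation $xyx=yxy$ give $2-c=1$. Hence $c=1$ and $\rho'(\omega)=\omega$.

For $a\in\Lambda_\theta$, the matrix $\rho'(e_+(a))$ commutes with $e_+(1)$ and lifts $e_+(a)$. So it equals $e_+(\phi(a))$, where $\phi:\Lambda_\theta\to\kk[\eps]$ is an additive lift of the inclusion and $\phi(1)=1$. Let $v$ be in the image of $\Omega$. Conjugation by $\rho'(h(v))$ sends $e_+(1)$ to $e_+(\phi(v^2))$, so it multiplies the nilpotent matrix $e_+(1)-1$ by $\phi(v^2)$. Now \eqref{relations} gives $\phi(v^2a)=\phi(v^2)\phi(a)$.

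The squares $v^2$ span $\Lambda_\theta$, so $\phi$ is a ring homomorphism. As $\theta$ is a simple root of an integer polynomial, $\phi(\theta)=\theta$. Thus $\phi$ is the inclusion, and by \eqref{relations} so is $\rho'$.
\end{proof}

The finite-dimensional space $H=H^1_\mu(G_0,\g)$ need not vanish, but it is detected by the kernel of $\rho_0$. Note that for $u\in H$ and $r\in\ker\rho_0$, the value $u(r)\in\g$ does not depend on the cocycle representing $u$.

\begin{lem}\label{detect}
There are $r_1,\dots,r_d\in\ker\rho_0$ such that, with $c_i=\mu r_i\mu^{-1}r_i^{-1}$, the bilinear form
$$(u,u')\longmapsto\sum_{i=1}^d\tr\big(u(c_i)u'(c_i)\big)$$
on $H$ is non-degenerate.
\end{lem}

\begin{proof}
For $r\in\ker\rho_0$ let $\lambda_r(u)$ be the lower left entry of $u(r)$. Suppose that $\lambda_r(u)=0$ for all $r$. Since $u(grg^{-1})=\rho_0(g)u(r)\rho_0(g)^{-1}$, the values $u(r)$ span a proper $\Gamma$-submodule of $\g$. So they all vanish, and $u$ comes from $\Gamma$. By Lemma \ref{superrigid}, $u=0$. Hence we can choose $r_1,\dots,r_d$ such that the $\lambda_{r_i}$ form a basis of the dual of $H$.

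The matrix $u(c_i)=e_+(1)u(r_i)e_+(1)^{-1}-u(r_i)$ is upper triangular with diagonal entries $\lambda_{r_i}(u)$ and $-\lambda_{r_i}(u)$. So the form equals $2\sum_i\lambda_{r_i}(u)\lambda_{r_i}(u')$.
\end{proof}

\subsection{Removing the deformations by twisting}

\begin{proof}[Proof of Proposition \ref{knots}]
Write $\kappa_0$ as the closure of a braid, and leave the first strand open. This represents $\kappa_0$ as a $\nu_0$-narrow knot for some $\nu_0$. We may assume that in some horizontal slab the arc consists of vertical strands whose meridians generate $G_0$, and that $\mu$ is the meridian of the first strand. We prove the proposition with $\nu=\nu_0+2$. Let $K$ be given, and choose $r_i$ and $c_i$ as in Lemma \ref{detect}.

Divide the slab into $d$ thinner slabs. In the $i$-th one choose a path of strictly increasing height which leaves the first strand, winds around the strands according to $r_i^{-1}$, and returns to the first strand. Push a thin finger of the first strand along this path until its tip is close to the upper end of the path. This is an isotopy of $\kappa_0$, and it adds at most two points on each level. The meridian at the tip of the finger is $r_i\mu r_i^{-1}$.

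Just below the tip, take a small horizontal circle $O_i$ around the first strand and the side of the finger which runs in the opposite direction. It represents $\mu\cdot r_i\mu^{-1}r_i^{-1}=c_i$. The circles $O_i$ bound disjoint horizontal discs, each meeting the knot in two points.

Let $X$ be the exterior of the link $\kappa_0\cup O_1\cup\dots\cup O_d$, and $\pi=\pi_1(X)$. Let $m_i,l_i\in\pi$ be a meridian and the preferred longitude of $O_i$. We choose them so that $l_i$ maps to $c_i\in G_0$ and $(m_i,l_i)$ is positively oriented on $\partial X$. For $j\in\ZZ$, Dehn filling along the curves $m_il_i^{\,j}$ has the effect of giving $j$ full twists to the two strands through each disc; see \cite[Chapter 9]{Rol}. The resulting knot $\kappa_j\subset S^3$ is $\nu$-narrow, and its group is
$$G_j=\pi/\langle\!\langle m_1l_1^{\,j},\dots,m_dl_d^{\,j}\rangle\!\rangle.$$
The composite $\pi\to G_0\to\Gamma$ is trivial on all $m_i$ and $l_i$. So it induces a surjection $\rho_j:G_j\to\Gamma$ with $\rho_j(\mu)=e_+(1)$. This representation is irreducible with trace field $K$. It remains to find $j$ with $H^1_\mu(G_j,\g)=0$.

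Put $\widehat H=H^1_\mu(\pi,\g)$ and define linear maps
$$\alpha,\beta:\widehat H\to\g^d,\qquad\alpha(u)=(u(m_i))_i,\qquad\beta(u)=(u(l_i))_i.$$
Inflation identifies $H^1_\mu(G_j,\g)$ with $\ker(\alpha+j\beta)$. In particular $H=\ker\alpha$. Let $\langle\,,\rangle$ be the sum of the trace forms on $\g^d$. We claim that
\begin{equation}\label{stokes}
\langle\alpha u,\beta u'\rangle=\langle\beta u,\alpha u'\rangle\qquad\text{for all }u,u'\in\widehat H.
\end{equation}
Indeed, the class $\tr(u\cup u')\in H^2(X,\kk)$ evaluates to zero on $\partial X$. The tori around the $O_i$ contribute the difference of the two sides of \eqref{stokes}. On the torus around $\kappa_0$, the classes $u$ and $u'$ vanish on $\langle\mu\rangle$. They are therefore inflated from $H^1(\ZZ^2/\langle\mu\rangle,\g^\mu)$, and their product is zero because $H^2(\ZZ,\kk)=0$. This proves the claim.

Suppose that $\alpha+j\beta$ is not injective for any $j\in\ZZ$. Then it is not injective when $j$ is replaced by an indeterminate $z$. So there is a polynomial $u_0+u_1z+\cdots$ with coefficients in $\widehat H$ and $u_0\neq0$ which is annihilated by $\alpha+z\beta$. Thus $u_0\in H$ and $\alpha u_1=-\beta u_0$. For every $u'\in H$, equation \eqref{stokes} gives
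$$\langle\beta u_0,\beta u'\rangle=-\langle\alpha u_1,\beta u'\rangle=-\langle\beta u_1,\alpha u'\rangle=0.$$
This contradicts Lemma \ref{detect}.
\end{proof}

Proposition \ref{knots}, Lemma \ref{narrow} and Theorem \ref{knotmodule} together give part (1) of the next theorem. Part (2) follows from it by Lemma \ref{orientation}.

\begin{thm}\label{exceptional}
There is an integer $a$ such that for every number field $K$ there is an integer $n$ with the following properties.
\begin{itemize}
\item[(1)] The poset $\Cc_a\times\Cc_a\times\Cc_n$ has an exceptional module with field of moduli $K$.
\item[(2)] If $p_1,p_2\geq2a+2$ and $p_3\geq2n+2$, then $\svect$ has an exceptional object with field of moduli $K$. \qed
\end{itemize}
\end{thm}

\section{Rigid objects for a fixed weight type}\label{sec5}

A long box parallel to a coordinate axis is not sparse unless the corresponding weight is large. In this section we lay the box along an antidiagonal instead. It then stays sparse for fixed weights, whatever its length.

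\subsection{An antidiagonal strip}
We use the following standard criterion.

\begin{lem}\label{pullback}
Let $\varphi:P\to Q$ be an order-preserving map of finite posets such that the preimage of every interval $[q,q']$, $q\leq q'$, is contractible. Then $\varphi^*:\D(Q)\to\D(P)$ is fully faithful.
\end{lem}

\begin{proof}
The projective modules $\kk_{\geq q}$ generate $\D(Q)$, and so do the injective modules $\kk_{\leq q'}$. So it suffices to compare morphisms from the former to shifts of the latter. In $\D(Q)$ these form a copy of $\kk$ in degree zero if $q\leq q'$, and they vanish otherwise. By \eqref{upperlower} the same holds for the pullbacks. A non-zero map $\kk_{\geq q}\to\kk_{\leq q'}$ has non-zero pullback, since the preimage of $[q,q']$ is not empty.
\end{proof}

Fix $b\geq1$. On the strip $\{(y,z)\in\ZZ^2\mid0\leq y+z\leq2b-1\}$ consider the functions
$$g_1=\Big\lfloor\frac{y}{4b}\Big\rfloor,\qquad g_2=\Big\lfloor\frac{2b-z}{4b}\Big\rfloor,\qquad g=g_1+g_2.$$
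On the strip we have $y+1\leq2b-z\leq y+2b$, so $g_2\in\{g_1,g_1+1\}$. Let $\Sigma_n$ be the finite part of the strip where $1\leq g\leq2n+1$. Number the elements of $\Cc_n$ consecutively by $1,\dots,2n+1$, so that the odd ones are minimal. Define
$$\varphi:\Sigma_n\to[b]\times\Cc_n,\qquad\varphi(y,z)=\Big(\Big\lfloor\frac{y+z}{2}\Big\rfloor,\ g(y,z)\Big).$$

\begin{lem}\label{strip}
The set $\Sigma_n$ is convex in $\ZZ^2$, the map $\varphi$ is order-preserving, and the preimage of every interval is contractible.
\end{lem}

\begin{proof}
Increase $y$ or $z$ by one within the strip. If $g$ changes, then $g_1$ increases or $g_2$ decreases by one, so $g$ passes from an odd value to an adjacent even value. Hence $\varphi$ is order-preserving and $\Sigma_n$ is a lower set of the strip. As the strip is convex, so is $\Sigma_n$.

On each line $y+z=\mathrm{const}$ of the strip, the points with $y=4bj$ and $y=4bj+4b-1$ have $g=2j$ and $g=2j+1$. So $\varphi$ is surjective. Prescribing one value of $g$, or two consecutive values, amounts to confining $y$ and $z$ to intervals. The preimage of an interval is therefore a non-empty set of the form
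$$R=\{(y,z)\mid y_0\leq y\leq y_1,\ z_0\leq z\leq z_1,\ s_0\leq y+z\leq s_1\},\qquad s_0<s_1.$$

The column of $R$ at $y$ is given by $\max(z_0,s_0-y)\leq z\leq\min(z_1,s_1-y)$. The non-empty columns are consecutive. Since $s_0<s_1$, two adjacent non-empty columns have a value of $z$ in common. We use induction on the number of columns, a single column being a chain.

If there are at least two columns, then every point of the last one, except possibly the lowest, has its left neighbour in $R$. If the lowest point does not, then the elements of $R$ greater than it form a non-empty chain, and removing it does not change the homotopy type. Moving the remaining points of the last column one step to the left is then an order-preserving retraction $r$ with $r\leq\mathrm{id}$. It is thus a homotopy equivalence onto the union of the other columns.
\end{proof}

\begin{lem}\label{stripsparse}
Let $J\geq2$. For the weight type
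\begin{equation}\label{weights}
(p_1,p_2,p_3)=\big(b+1,\ 2b+2,\ (J+1)(2b+2)\big),
\end{equation}
the set $[b]\times\Sigma_n\subset\ZZ^3$ is $J$-sparse for every $n$.
\end{lem}

\begin{proof}
Assume \eqref{sparse}. The first coordinate of the left side has absolute value at most $b$, so $a_1=0$. The sum of the other two coordinates has absolute value at most $2b+1$, and it equals $(2b+2)(a_2+(J+1)a_3)$. Hence $a_2=-(J+1)a_3$ and $a_1+a_2+a_3=-Ja_3$. So either all $a_i$ vanish or $|a_1+a_2+a_3|\geq J$.
\end{proof}

\subsection{The Galois action on rigid objects}

\begin{thm}\label{fixed}
For each $m\geq1$ there is an integer $N_m$ such that, if $p_1,p_2,p_3\geq N_m$, every number field is the field of moduli of an $m$-exceptional object of $\svect$.
\end{thm}

\begin{proof}
Take $a$ from Theorem \ref{exceptional} and $w$ from Lemma \ref{orientation}, and put $b=2a+1$. Choose $J$ with $2J-2w-5\geq m$, and put $N_m=(J+1)(2b+2)$. None of these numbers depends on a number field. By Corollary \ref{cuboid} it suffices to treat the weight type \eqref{weights}.

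Let $K$ be a number field. By Theorem \ref{exceptional}(1) and Lemma \ref{orientation}, for some $n$ there is an exceptional object of $\D([b]\times[b]\times\Cc_n)$ with field of moduli $K$ and with cohomology in degrees between $-w$ and $w$. Put $P=[b]\times\Sigma_n$, and let $X\in\D(P)$ be the pullback of this object along $\mathrm{id}\times\varphi$. The pullback functor is exact on modules and equivariant, and it is fully faithful by Lemmas \ref{pullback} and \ref{strip}. So $X$ has the same three properties.

By Lemma \ref{stripsparse}, the object $E=\Phi_P(X)$ of $\svect$ is defined, and Proposition \ref{comparison} applies to any two Galois conjugates of $X$. It gives
$$\sHom(E^\sigma,E^{\sigma'}[i])\cong\Hom(X^\sigma,X^{\sigma'}[i])\qquad\text{for }|i|\leq m.$$
Hence $E$ is $m$-exceptional. Moreover $\Phi_P$ is fully faithful on the conjugates of $X$, so $E^\sigma\cong E$ if and only if $X^\sigma\cong X$. Thus $E$ has field of moduli $K$.
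\end{proof}

The last part of the following corollary shows that neither Theorem \ref{small}(2) nor the determination of extension bundles by projective covers in \cite{DR} extends to rigid objects for large weights.

\begin{cor}\label{faithful}
Fix a weight type with $p_1,p_2,p_3\geq N_1$.
\begin{itemize}
\item[(1)] The group $\GQ$ acts faithfully on the isomorphism classes of indecomposable rigid objects of $\svect$.
\item[(2)] There is no number field over which all rigid $\LL$-graded matrix factorizations of $f$ can be defined.
\item[(3)] For every $r$ there are $r$ pairwise non-isomorphic indecomposable bundles $E_1,\dots,E_r$, rigid in $\svect$, which have the same class in $K_0(\coh)$, the same projective cover, the same injective hull, and the same value of $\dim\sHom(F,E_i)$ for every extension bundle $F$.
\end{itemize}
\end{cor}

\begin{proof}
A $1$-exceptional object is indecomposable and rigid. Every $\sigma\neq1$ acts non-trivially on some number field, and no number field contains all others. So (1) and (2) follow from Theorem \ref{fixed}.

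For (3), take a $1$-exceptional object whose field of moduli has degree $r$, and represent it by a bundle without line bundle summands. This bundle is indecomposable and has $r$ Galois conjugates. Every $\sigma$ fixes the line bundles, whose classes generate $K_0(\coh)$. It also fixes each extension bundle, which is the middle term of the unique non-split extension of two given line bundles. Since $\sigma$ preserves projective covers, injective hulls and dimensions of morphism spaces, the conjugates share all the listed invariants.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} G. V. Belyi, On Galois extensions of a maximal cyclotomic field, \emph{Math. USSR Izv.} 14 (1980), 247--256.

\bibitem{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{DR} Q. Dong and S. Ruan, On two open questions for extension bundles, arXiv preprint, January 2024.

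\bibitem{EV} R. W. Easton and R. Vakil, Absolute Galois acts faithfully on the components of the moduli space of surfaces: a Belyi-type theorem?, \emph{Int. Math. Res. Not.} (2007), no. 20.

\bibitem{FU} M. Futaki and K. Ueda, Homological mirror symmetry for Brieskorn--Pham singularities, \emph{Selecta Math. (N.S.)} 17 (2011), 435--452.

\bibitem{Gao} H. Gao, Simple sheaves for knot conormals, \emph{J. Symplectic Geom.} 18 (2020), 1027--1070.

\bibitem{Gar} H. Garland, A rigidity theorem for discrete subgroups, \emph{Trans. Amer. Math. Soc.} 129 (1967), 1--25.

\bibitem{GL} W. Geigle and H. Lenzing, A class of weighted projective curves arising in representation theory of finite-dimensional algebras, in: Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{GA} F. Gonz\'alez-Acu\~na, Homomorphs of knot groups, \emph{Ann. of Math. (2)} 102 (1975), 373--377.

\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

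\bibitem{Joh} D. Johnson, Homomorphs of knot groups, \emph{Proc. Amer. Math. Soc.} 78 (1980), 135--138.

\bibitem{KM} M. Kapovich and J. J. Millson, On representation varieties of 3-manifold groups, \emph{Geom. Topol.} 21 (2017), 1931--1968.

\bibitem{KeLM} D. E. K\k{e}dzierski, H. Lenzing and H. Meltzer, Matrix factorizations for domestic triangle singularities, \emph{Colloq. Math.} 140 (2015), 239--278.

\bibitem{KLM2} D. Kussin, H. Lenzing and H. Meltzer, Nilpotent operators and weighted projective lines, \emph{J. Reine Angew. Math.} 685 (2013), 33--71.

\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, Triangle singularities, ADE-chains, and weighted projective lines, \emph{Adv. Math.} 237 (2013), 194--251.

\bibitem{Lad} S. Ladkani, On derived equivalences of lines, rectangles and triangles, \emph{J. Lond. Math. Soc. (2)} 87 (2013), 157--176.

\bibitem{Mel} H. Meltzer, Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines, \emph{Mem. Amer. Math. Soc.} 171 (2004), no. 808.

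\bibitem{MP} P. Menal-Ferrer and J. Porti, Local coordinates for $\mathrm{SL}(n,\mathbf C)$-character varieties of finite-volume hyperbolic 3-manifolds, \emph{Ann. Math. Blaise Pascal} 19 (2012), 107--122.

\bibitem{Pay} S. Payne, Moduli of toric vector bundles, \emph{Compos. Math.} 144 (2008), 1199--1213.

\bibitem{Rap} I. A. Rapinchuk, On the character varieties of finitely generated groups, \emph{Math. Res. Lett.} 22 (2015), 579--604.

\bibitem{Ric} J. Rickard, Derived equivalences as derived functors, \emph{J. London Math. Soc. (2)} 43 (1991), 37--48.

\bibitem{Rin} C. M. Ringel, Exceptional modules are tree modules, \emph{Linear Algebra Appl.} 275/276 (1998), 471--493.

\bibitem{RS} C. M. Ringel and M. Schmidmeier, Invariant subspaces of nilpotent linear operators, I, \emph{J. Reine Angew. Math.} 614 (2008), 1--52.

\bibitem{Rol} D. Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

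\bibitem{Sch} R. F. Schmiermann, Murphy's law on a fixed locus of the Quot scheme, arXiv:2307.16272.

\bibitem{Tat} J. Tate, Homology of Noetherian rings and local rings, \emph{Illinois J. Math.} 1 (1957), 14--27.

\end{thebibliography}

\end{document}
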